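# Confinement of Dirac monopoles in the abelian Higgs model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two opposite Dirac monopoles in a superconductor are expected to be joined by a vortex line and to attract with a force that does not decay. This picture, due to Nambu, Mandelstam and 't Hooft, is the standard classical model of confinement. We prove it for the full nonlinear abelian Higgs energy in $\mathbb R^3$, at every coupling and with no symmetry assumption. The least energy of a pair at distance $L$ is strictly concave in $L$ and equals $\sigma L+2m+o(1)$, where $\sigma$ is the energy of a planar vortex. The constant $m$ is the excess energy of a semi-infinite vortex ending on one monopole, which we construct. At critical coupling we also treat finitely many monopoles in general position. They pair up along their minimal connection, and we determine the energy up to $o(1)$.

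## 1. Introduction

The abelian Higgs model couples a complex field $\phi$ to a connection $D=\nabla-iA$ with magnetic field $F=\operatorname{curl}A$. For a coupling $\kappa>0$, the energy density is
$$e=|D\phi|^2+|F|^2+\tfrac\kappa4(1-|\phi|^2)^2, \tag{1.1}$$
and critical points solve
$$-D\cdot D\phi=\tfrac\kappa2(1-|\phi|^2)\phi,\qquad \operatorname{curl}F=j:=\operatorname{Im}(\bar\phi D\phi). \tag{1.2}$$

Nambu [15], Mandelstam [13] and 't Hooft [23] proposed that magnetic charges in such a medium are confined. The flux leaving a monopole should collapse into a thin tube, so that separating it from an antimonopole costs energy proportional to the distance. The evidence comes from the London approximation, in which $|\phi|$ is frozen, and from numerical solutions with axial symmetry [2, 19]. To my knowledge the statement has not been proved for (1.1).

The closest rigorous results concern vortex lines without magnetic sources. Rivière [20] studied lines forced by boundary data in a strongly repulsive limit. At $\kappa=1$, Pigati and Stern [18] and Parise, Pigati and Stern [16] showed that the energy concentrates on minimal submanifolds of codimension two and identified its leading term. A nonabelian counterpart with Dirichlet data is treated in [17]. Here the tube has endpoints in the interior, the coupling is arbitrary, and we also find the constant term of the energy.

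### 1.1. The planar theory

A field of finite energy on $\mathbb R^2$ has an integer degree. Put
$$\sigma=\inf\Big\{\int_{\mathbb R^2}e:\ \text{the degree is }1\Big\}.$$
We call a minimizer a *unit vortex*. At the critical coupling $\kappa=1$ one has $\sigma=2\pi$, and the unit vortex is unique up to translation and gauge [3, 9]. For large $\kappa$, see [21]. We need existence for every $\kappa$, and prove it in Section 3.

### 1.2. The line bundle framework

A monopole of charge $d=\pm1$ at $p$ has Coulomb field $dF_p$, where
$$F_p(x)=\frac{x-p}{2|x-p|^3}.$$
Its flux is $2\pi d$. Following Wu and Yang [24], we remove $p$ and take $\phi$ to be a section of a line bundle of degree $d$ around it. The topology then forces a zero line of $\phi$ to end at $p$. Fröhlich and Struwe [6] and Guaraco and Lynch [8] used real line bundles in this way to prescribe the boundary of an interface.

The Coulomb self-energy is infinite, so we subtract it. If $\mathbf p$ is the set of poles and $\partial U$ avoids $\mathbf p$, set
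$$\mathcal E(U)=\lim_{\rho\to0}\Big(\int_{U\setminus\bigcup_pB_\rho(p)}e-\frac{\pi\,\#(\mathbf p\cap U)}{\rho}\Big). \tag{1.3}$$

### 1.3. The static potential

Let $V(L)$ be the infimum of $\mathcal E(\mathbb R^3)$ over fields with charge $+1$ at $0$ and charge $-1$ at $Le_3$.

**Theorem A.** *Let $\kappa>0$.*

1. *For every $L>0$, $V(L)$ is attained by a solution of (1.2) that is smooth away from the poles.*
2. *$V$ is strictly concave, and its one-sided derivatives satisfy $V'>\sigma$.*
3. *$V(L)=-2\pi/L+O(L)$ as $L\to0$.*
4. *There is a finite constant $m=m(\kappa)$ such that, as $L\to\infty$,*
$$V(L)=\sigma L+2m+o(1),\qquad V'(L)=\sigma+o(1/L).$$

The linear term is carried by a single flux tube.

**Theorem B.** *Let $\kappa>0$. Take minimizers for $V(L_k)$ and heights $t_k$ with $\min(t_k,L_k-t_k)\to\infty$. On the plane $x_3=t_k$, the set $\{|\phi|\le1/2\}$ has bounded diameter and contains a zero of $\phi$. After centring at this zero and changing gauge, a subsequence converges in $C^\infty_{\rm loc}$ to a unit vortex independent of $x_3$.*

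### 1.4. The semi-infinite string

Let $\mathcal S$ be the class of fields with a single charge $+1$ at the origin and with $\mathcal E(\{x_3<t\})<\infty$ for all $t>0$. Their *excess* is
$$\mathcal X=\lim_{t\to\infty}\big(\mathcal E(\{x_3<t\})-\sigma t\big).$$
We will see that the expression in parentheses is nondecreasing in $t$.

**Theorem C.** *Let $\kappa>0$. The minimum of $\mathcal X$ on $\mathcal S$ is attained and equals $m$. Every minimizer solves (1.2) on $\mathbb R^3\setminus\{0\}$ and satisfies the conclusion of Theorem B along any heights $t_k\to\infty$.*

We call these minimizers *Nambu strings*.

### 1.5. Minimal connections

Consider distinct points $p_1,\dots,p_N$ of charge $+1$ and $n_1,\dots,n_N$ of charge $-1$. Label them so that $\ell=\sum_k|p_k-n_k|$ is least among all pairings. We call the system *nondegenerate* if this pairing is the only optimal one and the closed segments $[p_k,n_k]$ are disjoint. Almost every system is nondegenerate.

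**Theorem D.** *Let $\kappa=1$, and dilate a nondegenerate system by a factor $R$. As $R\to\infty$,*
$$\min\mathcal E(\mathbb R^3)=2\pi R\ell+2Nm+o(1).$$
*If $\mathcal N$ is a neighbourhood of the segments, the energy of minimizers outside $R\mathcal N$ stays bounded. Around each pole, a subsequence of minimizers converges to a Nambu string directed along the corresponding segment.*

### 1.6. Key ideas and organisation

Section 2 sets up the energy and the conservation of vorticity.

In Section 3 the main issue is that a planar minimizing sequence could split into distant pieces, say of degrees $3$ and $-2$. We exclude this by superposing two fields and averaging their interaction over all rigid motions. The average has the sign of the product of the degrees, whatever the coupling.

Section 4 proves Theorems A–C. Folding a minimizer across a plane gives concavity of $V$, and it also compares pairs with semi-infinite strings. This is a classical counterpart of the reflection positivity arguments of Seiler [22] and Bachas [1]. Strictness follows from unique continuation, as in Lopes [12].

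Section 5 proves Theorem D by combining the Bogomolny identity [3] with the Lipschitz calibrations of Brezis, Coron and Lieb [4].

### 1.7. Open questions

We do not prove uniqueness or axial symmetry of minimizers, nor a rate for the $o(1)$ terms. Theorem D is restricted to $\kappa=1$. All the results concern the classical energy and make no claim about the quantum theory.

Throughout, $x=(x',x_3)$, and constants may depend on $\kappa$. A field is a *vacuum* on a set if $e=0$ there.

## 2. Line bundles and the renormalised energy

### 2.1. Fields

Let $\mathbf p$ be a finite set with charges $d_p=\pm1$. A *field* consists of a Hermitian line bundle over $\mathbb R^3\setminus\mathbf p$, a unitary connection $D$, and a section $\phi$ with $|\phi|\le1$. In local trivializations we require $A,F,D\phi\in L^2_{\rm loc}$. Near each pole we require
$$D\phi\in L^2,\qquad G:=F-d_pF_p\in L^2 .$$
Fields related by an $H^1_{\rm loc}$ gauge transformation are identified. The constraint $|\phi|\le1$ is harmless, since replacing $\phi$ by $\phi/\max(1,|\phi|)$ does not increase the energy. Planar fields are defined in the same way, without poles.

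Points have zero capacity, so $G$ is divergence free across $p$. It is therefore orthogonal to the gradient of any compactly supported radial Lipschitz function. In particular it is orthogonal to $F_p$ on each annulus around $p$. Hence the limit (1.3) exists, and if $B_r(p)$ contains no other pole,
$$\mathcal E(B_r(p))=\int_{B_r(p)}\Big(|D\phi|^2+|G|^2+\tfrac\kappa4(1-|\phi|^2)^2\Big)-\frac\pi r. \tag{2.1}$$

### 2.2. Compactness and regularity

Let $D^0$ be the Dirac connection, with field $F^0=\sum d_pF_p$. On a ball $B$ we can write $F-F^0=\operatorname{curl}a$, with $\operatorname{div}a=0$ and $\|a\|_{H^1}\le C_B\|F-F^0\|_{L^2}$. Since $B\setminus\mathbf p$ is simply connected, there is a gauge in which $D=D^0-ia$.

Rellich's theorem and a diagonal argument give the usual compactness. Suppose a sequence of fields has the same poles in each fixed ball, eventually, and has bounded energy there. After changes of gauge, a subsequence converges, with $\phi$ converging almost everywhere and $D\phi$, $F-F^0$ converging weakly in $L^2_{\rm loc}$. By (2.1), $\mathcal E(U)$ is lower semicontinuous under this convergence.

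**Lemma 2.1.** *Let a field solve (1.2) weakly in a ball $B_1(x)$ without poles, in dimension two or three, with energy at most $\Lambda$. In a Coulomb gauge it is real analytic, and each of its derivatives is bounded on $B_{1/2}(x)$ in terms of $\Lambda$. There is $\eta>0$ such that $\Lambda\le\eta$ implies $|\phi(x)|>1/2$.*

*Proof.* We have $-\Delta A=j\in L^2$, so $A\in H^2_{\rm loc}\subset L^\infty_{\rm loc}$. The first equation in (1.2) then gives $\phi\in H^2_{\rm loc}$, and we bootstrap. Analyticity follows from [14]. If $|\phi(x)|\le1/2$, the gradient bound gives a positive lower bound for $\int(1-|\phi|^2)^2$. ∎

### 2.3. Vorticity

The vorticity is $\Omega=F+\operatorname{curl}j$. Its third component is
$$\Omega_3=2\operatorname{Im}(\overline{D_1\phi}\,D_2\phi)+(1-|\phi|^2)F_3, \tag{2.2}$$
and the others follow by cyclic permutation. Thus $|\Omega|\le Ce$. Near a pole $\Omega$ is integrable, because $F_p$ is.

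**Lemma 2.2.** *Let $\zeta$ be Lipschitz. Suppose either that $\mathcal E(\mathbb R^3)<\infty$, or that $\mathcal E(\{x_3<T\})<\infty$ and $\zeta=0$ for $x_3\ge T$. Then*
$$\int\Omega\cdot\nabla\zeta=-2\pi\sum_pd_p\zeta(p). \tag{2.3}$$
*In particular, for almost every $t<T$,*
$$\int_{x_3=t}\Omega_3=2\pi\sum_{p\cdot e_3<t}d_p. \tag{2.4}$$

*Proof.* If $\zeta$ has compact support and is constant near the poles, $\operatorname{curl}j$ contributes nothing and $F$ gives the right side of (2.3). Local integrability of $\Omega$ removes the condition near the poles.

In general, multiply $\zeta$ by a cutoff at radius $r$. The additional term is bounded by a constant times the integral of $|\Omega|$ over $\{|x|>r\}\cap\operatorname{spt}\zeta$, which tends to zero. Taking $\zeta=\zeta(x_3)$ gives (2.4). ∎

### 2.4. Cutting off and folding

Where $|\phi|\ge1/2$, the section trivializes the bundle, and we can use the gauge $\phi=\rho>0$. For a Lipschitz function $0\le\chi\le1$, consider the pair $(1-\chi(1-\rho),\chi A)$. It equals the given field where $\chi=1$ and is a vacuum where $\chi=0$. Since $|A|^2+(1-\rho)^2\le Ce$, its energy density satisfies
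$$\tilde e\le C(1+|\nabla\chi|^2)\,e. \tag{2.5}$$

*Folding* across a plane $x_3=t$ that avoids the poles means pulling the field back by the map $x\mapsto(x',t-|x_3-t|)$. The tangential traces of $A$ and the traces of $\phi$ match along the plane, so the result is again a field. It has the poles in $\{x_3<t\}$ together with their mirror images, which carry opposite charges. Its energy is $2\mathcal E(\{x_3<t\})$. The upper half-space can be folded in the same way.

## 3. The planar vortex

The *degree* of a planar field of finite energy is $\frac1{2\pi}\int\Omega_3$.

**Lemma 3.1.** *The degree is an integer. If $|\phi|\ge1/2$ outside a disk, it is the winding number of $\phi$ on large circles. For every $\varepsilon>0$ there is a field of the same degree that is a vacuum outside a disk and whose energy is larger by at most $\varepsilon$.*

*Proof.* Choose radii $r\to\infty$ with $\int_{\partial B_r}e\to0$. The one-dimensional Sobolev inequality gives $|\phi|\ge1/2$ on these circles. Writing $\phi=\rho e^{i\vartheta}$, we have
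$$A+j=\nabla\vartheta-(1-\rho^2)\rho^{-2}j .$$
By Stokes' theorem, $\int_{B_r}\Omega_3$ differs from $2\pi$ times the winding number by at most $C\int_{\partial B_r}e$. This proves the first two claims.

For the last one, use the gauge $\phi=\rho$ on the circle. Extend $\rho$ and the tangential part of $A$ along rays, and apply (2.5) on $B_{r+1}\setminus B_r$. The added energy is at most $C\int_{\partial B_r}e$. ∎

Call a planar field *localized* if it is locally Lipschitz and $e$ decays exponentially. Smooth solutions of finite energy are localized [9, Chapter III, Theorem 8.1]. For a localized field, $\int F_3$ is $2\pi$ times the degree. Write $E$ for the planar energy.

**Lemma 3.2 (Opposite vortices attract).** *Let $v_1,v_2$ be localized fields of degrees $d_1,d_2$. For every $\varepsilon>0$ there is a localized field of degree $d_1+d_2$ with energy less than $E(v_1)+E(v_2)+\varepsilon$. If $d_1d_2<0$, there is one with energy strictly less than $E(v_1)+E(v_2)$.*

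*Proof.* Write $v_i=(\phi_i,A_i)$, with density $e_i$, scalar magnetic field $f_i$ and modulus $\rho_i=|\phi_i|$. Set $w_i=j_i/\rho_i^2$ where $\rho_i>0$, and $w_i=0$ elsewhere. Define
$$\phi=\frac{\phi_1\phi_2}{\max(\rho_1,\rho_2)},\qquad A=A_1+A_2,$$
with $\phi=0$ where both $\rho_i$ vanish. This field is locally Lipschitz, and $\rho:=|\phi|=\min(\rho_1,\rho_2)$. Almost everywhere,
$$|D\phi|^2=|\nabla\rho|^2+\rho^2|w_1+w_2|^2 .$$
Consequently
$$e\le e_1+e_2+I,\qquad I=2f_1f_2+2\rho^2\,w_1\cdot w_2,\qquad |I|\le2\sqrt{e_1e_2}.$$
The field is therefore localized, and its degree is $d_1+d_2$.

Before superposing, move $v_2$ by a rigid motion $y\mapsto Q_\alpha y+a$, where $Q_\alpha$ is the rotation by $\alpha$. Let $\mathcal I(\alpha,a)$ be the resulting integral of $I$. It tends to zero as $|a|\to\infty$, which proves the first claim.

Since $\sqrt{e_i}$ is integrable, Fubini's theorem gives
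$$\int\mathcal I(\alpha,a)\,da=2\iint\Big[f_1(x)f_2(y)+\min(\rho_1(x),\rho_2(y))^2\,w_1(x)\cdot Q_\alpha w_2(y)\Big]dx\,dy .$$
The second term has mean zero in $\alpha$. Hence
$$\frac1{2\pi}\int_0^{2\pi}\!\!\int\mathcal I(\alpha,a)\,da\,d\alpha=8\pi^2d_1d_2 .$$
If $d_1d_2<0$, then $\mathcal I<0$ for some rigid motion. ∎

**Lemma 3.3.** *Let $v_1,\dots,v_n$ be smooth planar solutions, none of them a vacuum, whose degrees sum to $1$ and whose energies sum to at most $\sigma$. Then $n=1$, and $v_1$ is a unit vortex.*

*Proof.* If some degree is zero, discard that solution and superpose the others. Lemma 3.2 gives a field of degree one with energy below $\sigma$, which is impossible.

If $n\ge2$ and no degree is zero, two of the degrees have opposite signs. Superpose these two with a strict gain, and then add the others at an arbitrarily small cost. This gives the same contradiction. ∎

**Proposition 3.4.** *A unit vortex exists for every $\kappa>0$.*

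*Proof.* Minimize the energy on the line bundle of degree one over the torus $\mathbb R^2/k\mathbb Z^2$. The direct method gives smooth minimizers. By Lemma 3.1 their energies are at most $\sigma+o(1)$ as $k\to\infty$.

The set $Z_k=\{|\phi|\le1/2\}$ is nonempty, because the bundle is nontrivial. By Lemma 2.1, the unit disk around each of its points carries energy at least $\eta$. So $Z_k$ is covered by a bounded number of disks of radius two.

Passing to a subsequence, we find points $z_k^1,\dots,z_k^n\in Z_k$ whose mutual distances tend to infinity and such that $Z_k$ stays within a bounded distance of them. The fields centred at these points converge smoothly to planar solutions $v_1,\dots,v_n$, none of them a vacuum. Their energies sum to at most $\sigma$. Their degrees are the winding numbers around the $n$ clusters, which sum to the degree of the bundle. Lemma 3.3 applies. ∎

The same argument identifies three-dimensional solutions with little excess.

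**Proposition 3.5.** *Let $v_k$ solve (1.2) on the slab $\{|x_3|<T_k\}$, where $T_k\to\infty$. Suppose that almost every horizontal slice has degree one and that*
$$\int_{|x_3|<T_k}e-2\sigma T_k\to0 .$$
*Then the conclusion of Theorem B holds on the plane $x_3=0$.*

*Proof.* Almost every slice has planar energy at least $\sigma$. Hence the energy in $\{|x_3|<T\}$ tends to $2\sigma T$ for each fixed $T$, and
$$\int_{|x_3|<T_k}\big(|D_3\phi|^2+F_1^2+F_2^2\big)\to0. \tag{3.1}$$

For each $k$, Lemma 2.1 gives $|\phi|>1/2$ when $|x_3|\le1$ and $|x'|$ is large. The winding number on large horizontal circles is thus independent of the height, and equals one. In particular $\phi$ has a zero on the plane $x_3=0$.

Decompose $\{x_3=0,\ |\phi|\le1/2\}$ into clusters as in Proposition 3.4. Each cluster yields an entire solution. By (3.1), this solution is independent of $x_3$ in a gauge with $A_3=0$. The resulting planar solutions are not vacua, their degrees sum to one, and their energies sum to at most $\sigma$. By Lemma 3.3 there is a single cluster, and its limit is a unit vortex. ∎

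## 4. The static potential

### 4.1. Existence and short distances

If the total charge is zero, then $F^0=O(|x|^{-3})$. So $D^0$ has a potential of size $O(|x|^{-2})$ outside a ball containing the poles. In that gauge, choose a section that vanishes on the ball and equals $1$ outside a larger one. The resulting field has finite energy. By (2.1) and the compactness in Section 2.2, a minimizer exists, and it is smooth away from the poles by Lemma 2.1. This proves Theorem A(1), and also existence in Theorem D.

For a pair with finite energy, $F-F^0$ is a divergence-free field in $L^2(\mathbb R^3)$. It is orthogonal to the gradient of each truncated potential $1/\max(|x-p|,\rho)$. Since $\int F_p\cdot F_q=\pi/|p-q|$, we obtain
$$\mathcal E(\mathbb R^3)=\int\Big(|D\phi|^2+|F-F^0|^2+\tfrac\kappa4(1-|\phi|^2)^2\Big)-\frac{2\pi}L .$$
Dilating the test field above from distance $1$ to distance $L$ gives
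$$0\le V(L)+\frac{2\pi}L\le C(L+L^3).$$
This proves Theorem A(3) and shows that $V$ is locally bounded.

### 4.2. Concavity

Take a minimizer for $V(L)$, and let $0<t<L$. Folding each side of the plane $x_3=t$ gives
$$2\mathcal E(\{x_3<t\})\ge V(2t),\qquad 2\mathcal E(\{x_3>t\})\ge V(2L-2t). \tag{4.1}$$
Adding these shows that $V$ is midpoint concave. Being locally bounded, it is concave.

Suppose $2V(L)=V(2t)+V(2L-2t)$ with $2t\ne L$. Then the folded lower half is a minimizer for $V(2t)$, and it agrees with the original minimizer on $\{x_3<t\}$. For both fields, $|F|^2$ is real analytic on the connected set $\mathbb R^3\setminus\{0,Le_3,2te_3\}$, so the two functions coincide there. But one is bounded near $Le_3$ and the other is not. Thus $V$ is strictly concave.

By (2.4), almost every slice between the poles has degree one. Together with (2.1), this gives
$$V(L)\ge\sigma(L-2)-2\pi\qquad(L\ge2).$$
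So $V(L)-\sigma L$ is strictly concave and bounded below at infinity. Its one-sided derivatives are therefore positive, which proves Theorem A(2). Put
$$\mu=\lim_{L\to\infty}\big(V(L)-\sigma L\big)\in(-\infty,+\infty].$$

### 4.3. A string of finite excess

For a field in $\mathcal S$, (2.4) shows that almost every slice at positive height has degree one. Hence $\mathcal E(\{x_3<t\})-\sigma t$ is nondecreasing for $t>0$. Folding gives
$$V(2t)\le2\mathcal E(\{x_3<t\})\le2\sigma t+2\mathcal X,$$
and therefore
$$\mu\le2\inf_{\mathcal S}\mathcal X. \tag{4.2}$$

**Lemma 4.1.** *Some field in $\mathcal S$ has finite excess.*

*Proof.* Let $v$ be a unit vortex, regarded as independent of $x_3$, with $|\phi|\ge1/2$ for $|x'|\ge r_0$. Use $v$ on $\{x_3\ge1\}$ and the vacuum on $\{x_3\le0\}$. On $\{|x'|\ge r_0,\ 0\le x_3\le1\}$, join them by the cutoff of Section 2.4, with $\chi=\chi(x_3)$ smooth. This defines a field outside a compact cylinder. By (2.5), its energy below each height is finite.

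The outward flux of $F$ through the boundary of a large cylinder equals that of $\Omega$. As the radius grows, this flux tends to $2\pi$, all of it through the top. The bundle is therefore isomorphic to the Dirac bundle of charge $+1$ on this exterior region.

Within a large ball, interpolate the connection to $D^0$ and cut the section off to zero. The result lies in $\mathcal S$ and equals $v$ above some height. Its excess is finite. ∎

### 4.4. Proofs of Theorems A(4), B and C

By (4.2) and Lemma 4.1, $\mu$ is finite. Set $m=\mu/2$, so that $V(L)=\sigma L+2m+o(1)$. Concavity gives
$$0<\tfrac L2\big(V'(L)-\sigma\big)\le\big(V(L)-\sigma L\big)-\big(V(\tfrac L2)-\sigma\tfrac L2\big)\to0 .$$
This completes the proof of Theorem A.

Taking $t=L/2$ in (4.1) shows that each half of a minimizer has energy exactly $V(L)/2$. Since every slice between the poles costs at least $\sigma$,
$$\mathcal E(\{x_3<t\})-\sigma t\le\tfrac12\big(V(L)-\sigma L\big)\le m\qquad(0<t\le L/2).$$
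As $L\to\infty$, a subsequence of minimizers converges to a field satisfying the same bound for every $t>0$. It lies in $\mathcal S$ and has $\mathcal X\le m$. By (4.2), it minimizes $\mathcal X$, and the minimum is $m$.

Any minimizer of $\mathcal X$ is minimizing under compactly supported changes, so it solves (1.2). The excess of the region $\{x_3>t\}$ tends to zero as $t\to\infty$. Proposition 3.5 now completes the proof of Theorem C.

Finally, for a minimizing pair and $0<T<L/2$, (4.1) gives
$$\int_{T<x_3<L-T}e-\sigma(L-2T)\le2m-\big(V(2T)-2\sigma T\big).$$
The right side tends to zero as $T\to\infty$. Take $T=\frac12\min(t_k,L_k-t_k)$ and apply Proposition 3.5 to the slab $\{|x_3-t_k|<T\}$. This proves Theorem B. ∎

## 5. Minimal connections

In this section $\kappa=1$, so $\sigma=2\pi$. By (2.2),
$$e-\Omega_3=|D_1\phi+iD_2\phi|^2+|D_3\phi|^2+\big|F-\tfrac12(1-|\phi|^2)e_3\big|^2. \tag{5.1}$$
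Rotating the axes gives $|\Omega|\le e$.

### 5.1. Calibrations

**Lemma 5.1.** *For a nondegenerate system there is a function $u$ on the poles such that*
$$u(n_k)-u(p_k)=|n_k-p_k|\quad\text{for each }k,$$
*and $|u(a)-u(b)|<|a-b|$ for every other pair of distinct poles.*

*Proof.* Minimize $\sum f_{ab}|a-b|$ over nonnegative flows on the complete directed graph of poles, with unit sources $p_k$ and unit sinks $n_k$. An optimal flow decomposes into paths from sources to sinks. Replacing each path by a straight segment produces an optimal doubly stochastic matrix. By Birkhoff's theorem and uniqueness of the pairing, this matrix is the identity.

Each path must then lie in its segment, and no other pole lies there. So the only optimal flow uses exactly the edges $p_k\to n_k$. The strict complementarity theorem [7] states that a solvable linear program has an optimal primal–dual pair in which a dual constraint is tight exactly when the corresponding primal variable is positive. Its dual solution is the required $u$. ∎

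Consider a field of finite energy for the system dilated by $R$, where $R$ is so large that the unit balls around the poles are disjoint. For a 1-Lipschitz function $\zeta$, define
$$\mathcal Y_\zeta(U)=\mathcal E(U)-\int_U\Omega\cdot\nabla\zeta .$$
Away from the poles the integrand is nonnegative. On the unit ball around a pole, use (2.1) and apply the algebraic identity (5.1) with $G$ in place of $F$. The remaining part of $\Omega$ is $\pm(1-|\phi|^2)F_p$, and $\int_{B_1(p)}|F_p|=2\pi$. Hence $\mathcal Y_\zeta\ge-3\pi$ on that ball.

By (2.3),
$$\mathcal Y_\zeta(\mathbb R^3)=\mathcal E(\mathbb R^3)-2\pi\sum_k\big(\zeta(Rn_k)-\zeta(Rp_k)\big). \tag{5.2}$$
In particular, if $\nabla\zeta=0$ on $U$, and each of the unit balls is either contained in $U$ or disjoint from it, then
$$\mathcal E(U)\le\mathcal Y_\zeta(\mathbb R^3)+6\pi N. \tag{5.3}$$

We will use repeatedly that a 1-Lipschitz function on a subset extends to $\mathbb R^3$ with the same constant.

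**Lemma 5.2.** *If $\mathcal E(\mathbb R^3)\le2\pi R\ell+C_0$ and $\mathcal N$ is a neighbourhood of the segments, then the energy outside $R\mathcal N$ is bounded uniformly for large $R$.*

*Proof.* If $x$ is not on the segments, Lemma 5.1 and the triangle inequality give
$$\max_a\big(u(a)-|x-a|\big)<\min_a\big(u(a)+|x-a|\big).$$
So $u$ has a 1-Lipschitz extension that is constant near $x$. It also has one that is constant outside a large ball. Finitely many of these regions cover the complement of $\mathcal N$. Dilate the extensions by $R$ and apply (5.2) and (5.3). ∎

### 5.2. The upper bound

Place a minimizer for $V(R|p_k-n_k|)$ along the segment $R[p_k,n_k]$, and let $\mathrm d$ be the distance to this segment. Fix $\delta>0$ smaller than a quarter of the least distance between the original segments.

By Theorem A and Lemma 5.2 for a single pair, the energy in $\{\delta R<\mathrm d<2\delta R\}$ is bounded. Some shell $\{s-1<\mathrm d<s+2\}$ inside this region therefore carries energy at most $C/R$. By Lemma 2.1, $|\phi|>1/2$ on $\{s\le\mathrm d\le s+1\}$. Using (2.5), we replace the field by the vacuum on $\{\mathrm d>s+1\}$ at a cost of at most $C/R$.

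The $N$ resulting fields have disjoint regions of nonzero energy, and they glue in the gauge $\phi=1$. Thus
$$\min\mathcal E(\mathbb R^3)\le\sum_kV(R|p_k-n_k|)+\frac CR=2\pi R\ell+2Nm+o(1). \tag{5.4}$$
Lemma 5.2 now gives the concentration statement of Theorem D.

### 5.3. The lower bound

Take minimizers along a sequence $R\to\infty$. Let $\nu_k$ be the unit vector from $p_k$ to $n_k$, and put
$$\zeta_k(x)=Ru(p_k)+(x-Rp_k)\cdot\nu_k .$$
Define $\zeta=\zeta_k$ on the balls of radius $\delta R$ around $Rp_k$ and $Rn_k$. For small $\delta$, the strict inequalities in Lemma 5.1 make $\zeta$ 1-Lipschitz on the union of these balls. Extend it to $\mathbb R^3$. Then
$$\mathcal Y_\zeta(\mathbb R^3)=\mathcal E(\mathbb R^3)-2\pi R\ell\le2Nm+o(1). \tag{5.5}$$

Fix $k$, and choose coordinates with origin $Rp_k$ and $\nu_k=e_3$. For fixed $T>1$, repeat the construction with $\zeta_k$ replaced by $\max(\zeta_k,Ru(p_k)+T)$. For large $R$ the new function is still 1-Lipschitz. It is constant on $B_{\delta R}\cap\{x_3<T\}$, and among the poles only its value at the origin has changed. By (5.2)–(5.4),
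$$\mathcal E\big(B_{\delta R}\cap\{x_3<T\}\big)\le2\pi T+C,$$
with $C$ independent of $T$ and $R$. A subsequence therefore converges to a field $v\in\mathcal S$.

On a fixed ball $B_K$ with $K>1$, we have $\nabla\zeta=e_3$. The functional $\mathcal Y_\zeta(B_K)$ is lower semicontinuous. Indeed, by (2.1) and (5.1), it is the sum of a constant, the integral of a sum of squares, and the term $-\int_{B_1}(1-|\phi|^2)F_0\cdot e_3$, which converges by dominated convergence.

For the limit $v$, (2.4) gives $\int_{x_3<t}\Omega_3=2\pi t$ for $t>0$. Hence, as $K\to\infty$,
$$\mathcal Y_{x_3}(v;B_K)\uparrow\mathcal X(v)\ge m .$$
The same argument applies at $Rn_k$, after reflection in a plane orthogonal to $\nu_k$. This reflection reverses the charge and preserves $\Omega\cdot\nu_k$.

Choose one subsequence for all $2N$ poles, with limits $v_1,\dots,v_{2N}$. The integrand of $\mathcal Y_\zeta$ is nonnegative outside the $2N$ balls of radius $K$. Letting $R\to\infty$ and then $K\to\infty$ gives
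$$\liminf_{R\to\infty}\mathcal Y_\zeta(\mathbb R^3)\ge\sum_{a=1}^{2N}\mathcal X(v_a)\ge2Nm .$$
Together with (5.5), this proves the energy expansion. It also forces $\mathcal X(v_a)=m$ for every $a$, so each limit is a Nambu string. Theorem D follows. ∎
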